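\documentclass[a4paper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\eps}{\varepsilon}
\newcommand{\ecc}{\operatorname{ecc}}
\newcommand{\para}[1]{\paragraph{#1}}

\title{Can Sorting Replace Voronoi Diagrams\\ For Large And Small Diameter In Planar Graphs?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Abboud, Mozes, and Weimann [ESA'23] used Voronoi diagrams to compute the diameter $D$ of an
undirected unweighted planar graph in $n^{3+o(1)}/D^2$ time, and also in $\tilde O(n\cdot D^2)$ time.
We give short proofs of both bounds that use no Voronoi diagrams.
\begin{itemize}
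\item For large diameter, we compute all eccentricities deterministically in
$O(n^3\log^4 n/D^2)$ time. The algorithm consists of BFS, sorting, and binary search, and the only
result it imports is linear-time planar embedding.
\item For small diameter, we compute all eccentricities deterministically in $\tilde O(n\cdot D^2)$
time. The one additional tool is the fundamental cycle separator of Lipton and Tarjan.
\end{itemize}
Both algorithms rest on one observation. If the vertices are sorted lexicographically by their
distances to $b$ sites around a face, then a vertex at a prescribed additive distance from the sites
can be found by greedy forward scans that never backtrack.
\end{abstract}

\section{Introduction}

In the {\sc diameter} problem we are given a graph and wish to find how far apart two of its vertices
can be. Running a BFS from every vertex solves it in $O(n^2)$ time in sparse unweighted graphs, and a
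polynomial improvement would refute the strong exponential time hypothesis~\cite{RV13}. Planar graphs
escape this barrier. Cabello~\cite{Cabello} obtained $\tilde O(n^{11/6})$ time using Voronoi diagrams,
and Gawrychowski et al.~\cite{GKMSW} improved this to $\tilde O(n^{5/3})$. Recently the bound dropped
to $\tilde O(n^{8/5})$ for undirected unweighted graphs~\cite{FMW}, and then to $\tilde O(n^{3/2})$
for weighted directed graphs, by Zheng and Prigan~\cite{ZP}. All of these algorithms construct Voronoi
diagrams and search inside their cells, which takes considerable machinery.

\subsection{Static Planar Diameter}

Abboud, Mozes, and Weimann~\cite{AMW} studied how the running time depends on the diameter $D$ itself.
Their central result~\cite[Theorem~4]{AMW} is an $n^{3+o(1)}/D^2$ time algorithm for undirected
unweighted planar graphs. It is also a subroutine of their algorithms for replacement diameter and
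incremental diameter. We give an elementary proof of this theorem, in a slightly stronger form.

\begin{theorem}[Static Large Diameter]\label{thm:large}
Let $G$ be a connected undirected unweighted planar graph with $n$ vertices and diameter $D$. The
eccentricities of all vertices of $G$, and hence $D$, can be computed deterministically in
$O(n^3\log^4 n/D^2)$ time.
\end{theorem}

The proof in~\cite{AMW} has three components. It invokes the Voronoi diagram data structure
of~\cite{GKMSW} for sites on a BFS level. It samples BFS roots at many scales, guessing the size of a
ball around an endpoint of the diameter. Finally, it removes the randomness using the planar sparse
covers of~\cite{BLT}. The $\tilde O(n^{3/2})$ algorithm of~\cite{ZP} implies the bound for
$D\le n^{3/4}$, but not for polynomially larger $D$. It relies on the Voronoi diagram construction and
distance oracle of~\cite{MP}, on multiple-source shortest paths, and on recursive $r$-divisions.

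Our proof uses none of these. The Voronoi diagrams are replaced by sorted lists
(Section~\ref{sec:test}), and the sampling and the covers are replaced by one round of ball growing
(Section~\ref{sec:large}). The same sorted lists also give the other static
bound of~\cite[Theorem~5]{AMW}, without multiple-source shortest paths or FR-Dijkstra.

\begin{theorem}[Static Small Diameter]\label{thm:small}
In the setting of Theorem~\ref{thm:large}, all eccentricities can also be computed deterministically
in $\tilde O(n\cdot D^2)$ time.
\end{theorem}

Neither algorithm needs to know $D$. We do not revisit the dynamic and fault-tolerant results
of~\cite{AMW}.

\subsection{Techniques and Earlier Work}

Suppose that $b$ sites on a face separate a source $x$ from a part $H$ of the graph. Earlier
algorithms find the vertex of $H$ furthest from $x$ in $\tilde O(b)$ time. We ask for less in two
ways. First, since the graph is unweighted, it is enough to test whether some vertex is at distance
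\emph{exactly} $R$ from $x$, and to binary search on $R$. Second, both theorems can afford
$\tilde O(b^2)$ time per test, so we can try each site in turn as the one through which the shortest
path enters $H$. Once that site is fixed, a greedy scan of a sorted list answers the test.

Several ingredients are known, and we include their short proofs. Our one structural fact about planar
distances, Lemma~\ref{lem:monotone}, is a form of the \emph{pseudoline property} of Zheng and
Prigan~\cite[Section~4]{ZP}, who adapted a crossing argument of Li and Parter~\cite{LP}. Theirs is the
closest work to ours. They use the property to search inside the cells of a Voronoi diagram, and their
data structure is faster than ours (see Remark~\ref{rem:faster}). Treating distances to a separator as
coordinates for range searching goes back to Cabello and Knauer~\cite{CK}. Ball growing is due to
Awerbuch~\cite{Awerbuch}, and was applied to exact diameter computation by Chan et al.~\cite{CCGKLZ}.
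Our scan is one round of the leapfrog method for intersecting sorted sets (see,
e.g.,~\cite{Veldhuizen}), and the sets it intersects are ABA-free in the sense of Keszegh and
P\'alv\"olgyi~\cite{KP}. What is new, to our knowledge, is that in lexicographic order one round
suffices, and that this removes the need for the diagram altogether.

\section{Preliminaries}

Throughout, $G=(V,E)$ is a connected simple planar graph with $n\ge2$ vertices, so $|E|\le 3n$. We fix
a planar embedding, which can be found in $O(n)$ time~\cite{HT}. We write $d_G$ for the distance in
$G$, and $\ecc(x)=\max_y d_G(x,y)$ for the \emph{eccentricity} of $x$. By the triangle inequality,
$D/2\le\ecc(x)\le D$. Since $G$ is unweighted, for every integer $R\ge0$,
\begin{equation}\label{eq:exact}
\ecc(x)\ge R \iff \text{some vertex $y$ has } d_G(x,y)=R .
\end{equation}

A sequence $s_1,\dots,s_b$ of vertices of a planar graph $H$ (repetitions allowed) is \emph{facial} if
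$H$ can be drawn without crossings together with a new vertex $z$ and edges $e_t=zs_t$ that leave $z$
in the cyclic order $e_1,\dots,e_b$. We call the $s_t$ \emph{sites}. Every cyclic shift of a facial
sequence is facial. We write $d_t(y)=d_H(s_t,y)$, which is $\infty$ if $y$ is unreachable from $s_t$.

\begin{observation}\label{obs:cross}
If $i<j<k<\ell$, then every $s_i$-to-$s_k$ walk in $H$ shares a vertex with every $s_j$-to-$s_\ell$
walk in $H$.
\end{observation}

\begin{proof}
The first walk contains an $s_i$-to-$s_k$ path, which together with $e_i$ and $e_k$ forms a simple
closed curve. The edges $e_j$ and $e_\ell$ leave $z$ on opposite sides of this curve. So the second
walk meets the curve, and it can only do so at a vertex of the path.
\end{proof}

A \emph{successor query} on an array of $N$ numbers specifies a position and a threshold. It asks for
the first entry, at or after this position, that is at least the threshold. A balanced binary tree
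over the array, storing the maximum of each subtree, is built in $O(N)$ time and answers such a query
in $O(\log N)$ time.

\section{Distance Tests Without Voronoi Diagrams}\label{sec:test}

This section provides our substitute for the Voronoi diagram data structure.

\begin{lemma}[Distance Test]\label{lem:test}
Let $H$ be a simple undirected unweighted planar graph with at most $N$ vertices, $N\ge2$, and let
$s_1,\dots,s_b$ be a facial sequence in $H$. After $O(Nb^2\log N)$ preprocessing time, the following
query takes $O(b^2\log N)$ time: given integers $w_1,\dots,w_b$ and $R$, decide whether some vertex
$y$ of $H$ satisfies
\[
\min_{t}\,\bigl(w_t+d_t(y)\bigr)=R .
\]
\end{lemma}

Let $L$ be the list of vertices of $H$, sorted in increasing lexicographic order of the vectors
$(d_1(y),\dots,d_b(y))$, with ties broken arbitrarily.

\begin{lemma}\label{lem:monotone}
Suppose that $y$ precedes $y'$ in $L$ and that $d_1(y)=d_1(y')<\infty$. If $d_t(y)<d_t(y')$, then
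$d_j(y)\le d_j(y')$ for all $j<t$.
\end{lemma}

\begin{proof}
Assume that $d_j(y)>d_j(y')$ for some $j<t$. Let $p$ be the first coordinate in which the two vectors
differ. Since $y$ precedes $y'$, we have $d_p(y)<d_p(y')$, and so $1<p<j<t$. Join $s_1$ and $s_j$ to
$y'$, and join $s_p$ and $s_t$ to $y$, by shortest paths (all four distances are finite). By
Observation~\ref{obs:cross}, some vertex $v$ lies both on one of the paths to $y'$ and on one of the
paths to $y$. Let $s\in\{s_1,s_j\}$ be the start of the former. Then
\[
d_H(s,v)+d_H(v,y')=d_H(s,y')\le d_H(s,y)\le d_H(s,v)+d_H(v,y),
\]
so $d_H(v,y')\le d_H(v,y)$. The latter path starts at $s_p$ or $s_t$, which are strictly closer to $y$
than to $y'$, so the same computation gives $d_H(v,y)<d_H(v,y')$. This is a contradiction.
\end{proof}

\para{The scan.}
Given integer thresholds $r_1,\dots,r_b$, call a vertex $y$ \emph{good} if $d_1(y)=r_1$ and
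$d_t(y)\ge r_t$ for all $t$. We look for a good vertex as follows.
\begin{quote}
Place a pointer at the head of $L$. For $t=1,\dots,b$, move the pointer to the first vertex $y$, at or
after its current position, with $d_t(y)\ge r_t$ (abort if there is none). Return the vertex at which
the pointer ends.
\end{quote}

\begin{lemma}\label{lem:scan}
If a good vertex exists, then the scan returns a good vertex.
\end{lemma}

\begin{proof}
Let $y^*$ be good. It meets every threshold, so the pointer never passes it and the scan does not
abort. The list is sorted by $d_1$ first, and $d_1(y^*)=r_1$. Hence, from the end of step~1 onwards,
the pointer is always at a vertex with $d_1=r_1$. Step $t$ establishes $d_t\ge r_t$. If a step $t\ge2$
moves the pointer from $y$ to $y'\ne y$, then $d_t(y)<r_t\le d_t(y')$, so by
Lemma~\ref{lem:monotone} none of $d_1,\dots,d_{t-1}$ decreases. Thus a threshold that has been met
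stays met.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:test}]
Run a BFS in $H$ from every site. For each of the $b$ cyclic shifts of the sites, compute the sorted
list $L$ of that shift, and prepare the $b$ arrays of values $d_t$ along $L$ for successor queries.
A comparison of two vectors costs $O(b)$, so this takes $O(Nb\log N)$ time per shift.

Given a query, set $r_t=R-w_t$. A vertex $y$ satisfies the required equation exactly when
$d_t(y)\ge r_t$ for all $t$, with equality for some $t$. That is, $y$ must be good for one of the
shifts. So we run the scan for every shift, and check the equation for each returned vertex in $O(b)$
time. By Lemma~\ref{lem:scan}, we find a solution whenever there is one. Each of the $b$ scans makes
at most $b$ successor queries.
\end{proof}

\section{Static Diameter}

\subsection{An $\tilde O(n^3/D^2)$ Algorithm}\label{sec:large}

Here we prove Theorem~\ref{thm:large}. We cut $G$ into clusters so narrow that the vertex furthest from
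any $x$ lies outside the cluster of $x$, and then apply Lemma~\ref{lem:test} to the outside of each
cluster.

\begin{lemma}[Ball Growing~\cite{Awerbuch}]\label{lem:balls}
For every $\rho>0$, we can partition $V$ into clusters, each inducing a connected subgraph of radius at
most $\rho$, so that the number $K$ of edges between different clusters is $O(n\log n/\rho)$. This
takes $O(n(K+1))$ time.
\end{lemma}

\begin{proof}
Let $\eps=\log_2(4n)/\rho$. If $\eps>1$, use singleton clusters. Otherwise, repeat the following until
no vertex is left. Run a BFS in the remaining graph from any vertex, and let $\mu_r$ count the vertices
and edges of the subgraph induced by levels $0,\dots,r$. Take the least $r\ge0$ with
$\mu_{r+1}\le(1+\eps)\mu_r$, declare levels $0,\dots,r$ a cluster, and delete them.

By the minimality of $r$ we have $4n\ge\mu_r\ge(1+\eps)^r\ge2^{\eps r}$, so $r\le\rho$. The edges from
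the cluster to the remaining vertices all end in level $r+1$, so there are at most
$\mu_{r+1}-\mu_r\le\eps\mu_r$ of them. The values $\mu_r$ of all clusters sum to at most $4n$, so
$K\le4\eps n$. Each cluster takes $O(n)$ time, and there are at most $K+1$ clusters because $G$ is
connected.
\end{proof}

\para{The algorithm.}
Compute the eccentricity $\Delta$ of an arbitrary vertex by BFS, and apply Lemma~\ref{lem:balls} with
$\rho=\Delta/5$. For each cluster $B$ do the following.
\begin{enumerate}
\item Contract a spanning tree of $G[B]$ into a single vertex $z$ and delete the loops. The $b$ edges
leaving $B$ now surround $z$. Their other endpoints $s_1,\dots,s_b$, taken in cyclic order, form a
facial sequence in $H=G\setminus B$. Preprocess $H$ using Lemma~\ref{lem:test}.
\item Run a BFS in $G$ from each of $s_1,\dots,s_b$.
\item For each $x\in B$, set $w_t=d_G(x,s_t)$, and binary search for the largest integer
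$R\in[\Delta/2,n]$ for which the test of Lemma~\ref{lem:test} answers yes. Report it as $\ecc(x)$.
\end{enumerate}

\para{Correctness.}
Fix $x\in B$. For every $y\notin B$,
\[
d_G(x,y)=\min_t\,\bigl(w_t+d_t(y)\bigr).
\]
Indeed, every finite term is the length of an $x$-to-$y$ walk. Conversely, after its last vertex in
$B$, a shortest $x$-to-$y$ path steps to some site $s_t$ and then stays in $H$. So the test decides
whether some vertex outside $B$ is at distance exactly $R$ from $x$. All vertices of $B$ are within
distance $2\rho<\Delta/2$ of $x$. Hence, by~\eqref{eq:exact}, for $R\ge\Delta/2$ the answer is yes if
and only if $\ecc(x)\ge R$. Since $\ecc(x)\ge D/2\ge\Delta/2$, the binary search returns $\ecc(x)$.
This also shows that $B\ne V$, so $b\ge1$ and $K\ge1$.

\para{Running time.}
For one cluster, steps 1 and 2 take $O(nb^2\log n)$ time, and step 3 takes $O(|B|\,b^2\log^2n)$ time.
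The values $b$ of all clusters sum to $2K$, so their squares sum to at most $4K^2$. Since
$\Delta\ge D/2$, we have $K=O(n\log n/D)$. The total time, including Lemma~\ref{lem:balls}, is
therefore $O(nK^2\log^2n)=O(n^3\log^4n/D^2)$. This proves Theorem~\ref{thm:large}.\qed

\begin{remark}\label{rem:faster}
The same clusters can be combined with heavier tools. For an $N$-vertex plane graph with $b$ sites on
one face, the data structure of~\cite[Theorem~2]{ZP} takes $\tilde O(Nb)$ preprocessing time. It then
returns $\max_y\min_t(w_t+d_t(y))$ in $\tilde O(b)$ time, for any weights with
$w_j\le w_t+d_t(s_j)$ for all $j,t$. Our weights satisfy this condition. Using it on each component of
$G\setminus B$ costs $\tilde O(nb)$ per cluster, and so $\tilde O(n^2/D)$ in total. Nothing else in
this paper depends on this remark.
\end{remark}

\subsection{An $\tilde O(n\cdot D^2)$ Algorithm}\label{sec:small}

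We now prove Theorem~\ref{thm:small}. As in~\cite{AMW,Thorup}, we recursively separate $G$ along paths
of a BFS tree. A \emph{root path} of a rooted tree is a path from the root to some vertex. We use the
fundamental cycle separator of Lipton and Tarjan~\cite[Lemma~2 and its proof]{LT} in the following
standard form. Given a planar graph, a rooted spanning tree, and a vertex set $P$, one can find in
linear time a union $Q$ of at most two root paths, and a partition of $P\setminus Q$ into two sets of
size at most $2|P|/3$ with no edge between them.

\para{The decomposition.}
Fix a BFS tree $T$ of $G$. A \emph{piece} is a pair $(P,B)$ of disjoint vertex sets such that $P$ is
nonempty, $B$ is a union of root paths of $T$, and every edge leaving $P$ ends in $B$. We start from
the piece $(V,\emptyset)$. In any piece, $P\cup B$ is closed under taking parents in $T$, so $T$
restricts to a spanning tree of $G[P\cup B]$. Applying the separator to this graph gives a set $Q$ and
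a partition $P\setminus Q=P_1\cup P_2$. The children of $(P,B)$ are the pieces $(P_i,B\cup Q)$ with
$P_i\neq\emptyset$.

The recursion has depth $O(\log n)$, and the sets $P$ at any one depth are disjoint. Moreover,
$|Q|=O(D)$ and $|B|=O(D\log n)$. The graph of a child is extracted from the graph of its parent, so
splitting a piece takes $O(|P|+|B|)$ time.

\para{Distances to the separators.}
Going top-down, each piece tabulates $d_G(x,s)$ for all $x\in P$ and $s\in B\cup Q$. The entries with
$s\in B$ are inherited from the parent. Every other $s$ lies in $Q\cap P$. A path between two vertices
of $P$ either stays in $P$ or visits $B$, so
\[
d_G(x,s)=\min\Bigl\{d_{G[P]}(x,s),\ \min_{u\in B}\bigl(d_G(x,u)+d_G(s,u)\bigr)\Bigr\}.
\]
With one BFS in $G[P]$ from each such $s$, the table takes $\tilde O(|P|\cdot D^2)$ time.

\para{The sites.}
Consider a child $(P',B')$ of $(P,B)$. There may be many edges between $B'$ and $P'$, so we group them.
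A walk around the embedded tree $T[B']$ makes at most $2|B'|$ visits to vertices. It thereby divides
these edges into $b\le2|B'|$ nonempty consecutive groups, where the edges of group $t$ share an
endpoint $u_t\in B'$. Let $H$ consist of $G[P']$ and these edges, with $u_t$ replaced in group $t$ by
a new vertex $s_t$. The sequence $s_1,\dots,s_b$ is facial in $H$. To see this, contract $T[B']$ into
a vertex $z$, and move each group from $z$ to a new neighbor $s_t$ of $z$. We preprocess $H$ using
Lemma~\ref{lem:test}.

For $x\in P\setminus P'$, the weights $w_t=d_G(x,u_t)$ are in the table of $(P,B)$. Mapping each $s_t$
to $u_t$ turns walks in $H$ into walks in $G$, and a shortest path from $x$ to a vertex of $P'$ enters
$P'$ for the last time through one of the groups. Therefore $\min_t(w_t+d_t(y))$ equals $d_G(x,y)$ for
$y\in P'$, and equals $d_G(x,u_j)$ for $y=s_j$. So the test decides whether some vertex of
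$P'\cup\{u_1,\dots,u_b\}$ is at distance exactly $R$ from $x$.

\para{The algorithm.}
For each vertex $x$ we find $\ecc(x)$ by binary search using~\eqref{eq:exact}. To decide whether some
vertex is at distance $R$ from $x$, we visit the $O(\log n)$ pieces $(P,B)$ with $x\in P$. In each, we
look up the distances from $x$ to $Q$, and we run the test of every child $(P',B')$ with $x\notin P'$.

\para{Correctness.}
Every positive answer is witnessed by a vertex at distance $R$ from $x$. Conversely, let
$d_G(x,y)=R$, and take the deepest piece with $x,y\in P$. Then either $y\in Q$, or $y$ belongs to a
child that does not contain $x$. In both cases we answer yes.

\para{Running time.}
The decomposition and the tables take $\tilde O(n\cdot D^2)$ time. Every edge of the graph $H$ of a
piece $(P',B')$ has an endpoint in $P'$, so the size of $H$ is linear in the sum of the degrees in $G$
of the vertices of $P'$. These sizes add up to $O(n)$ at each depth. Since $b=O(D\log n)$, the
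preprocessing of Lemma~\ref{lem:test} takes $\tilde O(n\cdot D^2)$ time overall. Finally, each vertex
makes $O(\log^2n)$ tests, at $\tilde O(D^2)$ time each. This proves Theorem~\ref{thm:small}.\qed

\end{document}
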